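# Quantum permutation groups of the Haagerup and Petrescu matrices at roots of unity, and of generic Hadamard matrices of order six

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Butson Hadamard matrix of order six has quantum permutation group $S_6^+$ unless it is a Diţă deformation of the Fourier matrix. We also obtain $S_6^+$ for the Björck–Fröberg matrix and for almost every complex Hadamard matrix of order six, and $S_7^+$ for Petrescu's matrix at every root of unity. The main new tool is a lattice on which the transfer matrix of Haagerup's family is 2‑adically integral, although its entries are not.

## 1. Introduction

Let $H$ be a complex Hadamard matrix of order $n$, with rows $H_x$. The projections $Q_{xy}$ onto the vectors $H_x/H_y$ form a magic unitary, and so define a representation of $A_s(n)=C(S_n^+)$. Its Hopf image is $C(G_H)$ for a quantum subgroup $G_H\subset S_n^+$.

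The property $G_H=S_n^+$ depends only on the equivalence class of $H$. It says that the associated subfactor has Temperley–Lieb standard invariant.

Banica, Bichon and Schlenker [BBS, Theorem 11.2] showed that the regular Hadamard matrices of order six are, up to equivalence, the Diţă deformations $F_{23}^{rs}$ and $F_{32}^{rs}$, Tao's matrix $T$ of cube roots of unity, and Haagerup's family $H^q$, $|q|=1$. Their main result, Theorem 11.4, places the Diţă cases inside free wreath products and leaves the quantum groups of $T$ and $H^q$ undetermined. They single out Petrescu's family $P^q$ as the next problem. With $w=e^{2\pi i/6}$, the two families are

$$
H^q=\begin{pmatrix}
1&1&1&1&1&1\\ 1&-1&i&i&-i&-i\\ 1&i&-1&-i&q&-q\\ 1&i&-i&-1&-q&q\\ 1&-i&q^{-1}&-q^{-1}&i&-1\\ 1&-i&-q^{-1}&q^{-1}&-1&i
\end{pmatrix},
$$

$$
P^q=\begin{pmatrix}
1&1&1&1&1&1&1\\ 1&qw&qw^4&w^5&w^3&w^3&w\\ 1&qw^4&qw&w^3&w^5&w^3&w\\ 1&w^5&w^3&w/q&w^4/q&w&w^3\\ 1&w^3&w^5&w^4/q&w/q&w&w^3\\ 1&w^3&w^3&w&w&w^4&w^5\\ 1&w&w&w^3&w^3&w^5&w^4
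\end{pmatrix}.
$$

The Björck–Fröberg matrix $BF$ is not regular. It is the circulant with first row $(1,ia,-a,-i,-a^{-1},ia^{-1})$, where $a+a^{-1}=1-\sqrt3$.

### Previous results

The Diţă deformations were analysed in [Bu, BB, Bi]. Montgomery [Mo] obtained infinite depth for Petrescu's family.

The best known results are those of Bisch and Nicoara [BN1, BN2]. For $n>4$ they prove $G_H=S_n^+$ for:

- real matrices with $n\equiv4\pmod 8$;
- matrices over $\mathbb Q(i)$ with $n\equiv2\pmod4$;
- cube-root matrices with $9\nmid n$, including $T$;
- matrices reducing to $J-2I$ in an odd characteristic dividing $n-4$, where $J$ is the all-ones matrix;
- $H^q$ for transcendental $q$ and certain algebraic $q$;
- Karlsson's two-parameter family, at algebraically independent and certain algebraic parameters;
- $P^q$ for $q$ transcendental, or congruent to $\pm1$ at a prime above $3$.

Their proofs rest on congruences for the profile $\frac1n\sum_a H_{xa}H_{x'a}/(H_{ya}H_{y'a})$, followed by specialization. The profile of $H^q$ contains the number
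$$\tfrac16\big(2+(1+i)(q+iq^{-1})\big),$$
which is not integral at a prime above $2$ unless $q\equiv1$ there. So these congruences do not reach $H^q$ at any root of unity whose order is not a power of $2$. For $P^q$, the roots of unity they cover are those of order dividing $2\cdot3^r$.

### New results

For a prime $\ell$, let $E_\ell$ be the set of algebraic numbers of modulus one whose primitive minimal polynomial in $\mathbb Z[X]$ is congruent to a monomial modulo $\ell$. An algebraic integer of modulus one is a unit. Hence $E_\ell$ contains no algebraic integer, and in particular no root of unity.

**Theorem A.** If $|q|=1$ and $q\notin E_2$, then $G_{H^q}=S_6^+$. Also $G_{BF}=S_6^+$.

**Theorem B.** Let $H$ be any Hadamard matrix of order six whose entries are roots of unity. Then $G_H=S_6^+$ if and only if $H$ is not equivalent to a Diţă deformation $F_{23}^{rs}$ or $F_{32}^{rs}$.

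**Theorem C.** If $|q|=1$ and $q\notin E_3$, then $G_{P^q}=S_7^+$.

**Theorem D.** Let $H$ be a dephased Hadamard matrix of order six. Suppose that every rational polynomial vanishing at $(H_{22},H_{23},H_{32},H_{33})$ also vanishes at $(-1,1,1,i)$. Then $G_H=S_6^+$. In particular, this holds when these four entries are algebraically independent.

Together with the classification in [CT], Theorem D gives $G_H=S_6^+$ for almost every point of the four-dimensional space of Hadamard matrices of order six (Corollary 6.3). We also obtain $G_H=S_n^+$ for infinitely many prime orders $n$ (Corollary 6.2).

We do not settle $H^q$ for $q\in E_2$, or $P^q$ for $q\in E_3$.

The overall strategy, which is to show that rotation acts trivially on lowest weight vectors, is due to Bisch and Nicoara. We recall it with a proof in §2. The main new arguments are in §3 and §5.

## 2. The rotation criterion

Let $V=\mathbb C^n$, with basis $(e_x)$ and $\mathbf 1=\sum e_x$. We identify a function $f(x_1,\dots,x_k)$ with a linear functional on $V^{\otimes k}$. Positions are read modulo $k$. Put
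$$(\rho f)(x_1,\dots,x_k)=f(x_2,\dots,x_k,x_1).$$

For $k\ge2$, let $L_k$ be the space of functionals $f$ such that

- **(L1)** $f$ kills every elementary tensor having $\mathbf 1$ as a factor;
- **(L2)** $f(x)=0$ whenever $x_t=x_{t+1}$ for some $t\in\mathbb Z/k$.

Write $L_k^\omega=L_k\cap\ker(\rho-\omega)$.

Let $u$ be the fundamental representation of $G_H$, and let $\mathcal P_k=\mathrm{Fix}(u^{\otimes k})$. If $f\in\mathcal P_k$, then $\sum_yQ_{x_1y_1}\cdots Q_{x_ky_k}f(y)=f(x)1$. Taking the trace gives
$$
nf(x)=\sum_y f(y)\prod_{t=1}^k\Big(\frac1n\sum_a\frac{H_{y_ta}H_{x_{t+1}a}}{H_{x_ta}H_{y_{t+1}a}}\Big).\tag{1}
$$
In particular $\dim\mathcal P_1=1$.

Define $\xi_{ab}\in V$ and $M_H\in\mathrm{End}(V^{\otimes k})$ by
$$
\xi_{ab}(x)=H_{xb}/H_{xa},\qquad M_H(e_{a_1}\otimes\cdots\otimes e_{a_k})=\xi_{a_ka_1}\otimes\xi_{a_1a_2}\otimes\cdots\otimes\xi_{a_{k-1}a_k}.
$$
We have $\xi_{aa}=\mathbf 1$, and by orthogonality $\sum_b\xi_{ab}\otimes\xi_{bc}$ is supported on the diagonal. Hence $f\mapsto f\circ M_H$ preserves $L_k^\omega$. For $f\in L_k^\omega$, equation (1) becomes
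$$
\omega\, f\circ M_H\circ M_{H^T}=n^{k+1}f.\tag{2}
$$

**Proposition 2.1** (Bisch–Nicoara [BN1, BN2]). Let $n\ge5$. Suppose that there are infinitely many odd primes $k$ such that, for every primitive $k$-th root of unity $\omega$, equation (2) has no nonzero solution in $L_k^\omega$. Then $G_H=S_n^+$.

*Proof.* The spaces $\mathcal P_k$ form a subfactor planar subalgebra of the spin planar algebra, of modulus $\sqrt n>2$ [Ba]. Its lowest weight spaces are $N_k=\mathcal P_k\cap L_k$. Put $a_k=\dim N_k$.

By Jones's annular decomposition [Jo], $\mathcal P_k$ is the direct sum of the Temperley–Lieb space and, for each $2\le r\le k$, of $a_r$ spaces of dimension $\binom{2k}{k-r}$. Each of the latter has a basis of annular diagrams with $2r$ through strings, which $\rho$ permutes up to scalars. The summands with $r=k$ make up $N_k$.

If a rotation-invariant diagram has a cap joining adjacent outer points, then all its outer points are capped in this way. So exactly two Temperley–Lieb diagrams are invariant, and no diagram with $0<r<k$ is. Thus
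$$\mathrm{Tr}(\rho^{-1}|\mathcal P_k)=2+\mathrm{Tr}(\rho^{-1}|N_k).$$

Let $h$ be the Haar state. The projection onto $\mathcal P_k$ has entries $h(u_{x_1y_1}\cdots u_{x_ky_k})$. The left side therefore equals $(\mathrm{Tr}\otimes h)(u^k)$, which has modulus at most $n$. For the primes $k$ in the hypothesis, $\rho$ is the identity on $N_k$, so $a_k\le n+2$.

Let $\Gamma$ be the principal graph whose even vertices are the irreducible representations of $G_H$. Let $\mu$ be the spectral measure of $\Gamma^2$ at the root, so that $\dim\mathcal P_k=\int x^k\,d\mu$. Define polynomials $\tau_r$ by $\tau_r(z+2+z^{-1})=z^r+z^{-r}$. Compare
$$x^k=\binom{2k}k+\sum_{r=1}^k\binom{2k}{k-r}\tau_r(x)$$
with
$$\dim\mathcal P_k=\binom{2k}k-\binom{2k}{k-1}+\sum_{r=2}^k\binom{2k}{k-r}a_r .$$
This gives $a_k=\int\tau_k\,d\mu$ for $k\ge2$. Now $\tau_k\ge-2$ on $[0,\infty)$, and $\tau_k\to\infty$ on $(4,\infty)$. Since a subsequence of $(a_k)$ is bounded, $\mu$ is supported in $[0,4]$. Thus $\|\Gamma\|\le2$.

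A finite principal graph would have norm $\sqrt n$, so $\Gamma$ is infinite. Its root has valence one. By the classification of graphs of norm at most two [GHJ, §1.4], $\Gamma$ is $A_\infty$ or $D_\infty$.

Suppose that $\Gamma=D_\infty$. Then $\dim\mathcal P_3=10$, and $V$ is a sum of inequivalent irreducibles $\mathbb C\mathbf 1$, $\mathbb Cv$ and one of dimension $n-2$. The function $|v|^2$ is fixed, hence constant. The function $v^2$ spans a one-dimensional subrepresentation, so it too must be constant. We may thus assume that $v$ takes each of the values $\pm1$ exactly $n/2\ge3$ times.

The functions $1$, $\delta_{xy}$ and $v_xv_y$ lie in $\mathcal P_2$. Products $f_1(x,y)f_2(y,z)f_3(z,x)$ with $f_j\in\mathcal P_2$ lie in $\mathcal P_3$. They include the indicators of all $11$ orbits of $S_{n/2}\wr S_2$ on triples, a contradiction.

Hence $\Gamma=A_\infty$, and $\mathcal P_k$ is the Temperley–Lieb space for every $k$. By Tannaka–Krein duality, $G_H=S_n^+$. ∎

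### Valuations

Throughout, $\mathcal O$ is a valuation ring of $\mathbb C$, with maximal ideal $\mathfrak m$ and residue field $\mathbb F$. **A bar denotes reduction modulo $\mathfrak m$**, never complex conjugation. Reduction is injective on roots of unity of order prime to $\operatorname{char}\mathbb F$.

We use Chevalley's extension theorem: a homomorphism from a subring of $\mathbb C$ to an algebraically closed field extends to a valuation ring of $\mathbb C$, with kernel the maximal ideal.

Suppose that $|q|=1$ and $q\notin E_\ell$. By Gauss's lemma, $\mathbb Z[q^{\pm1}]\cong\mathbb Z[X^{\pm1}]/(F)$, where $F$ is the primitive minimal polynomial of $q$, or $F=0$ if $q$ is transcendental. Since $F$ has a nonzero root in an algebraic closure of $\mathbb F_\ell$, this ring maps to that field. We obtain:

> $(*)$ There is an $\mathcal O$ such that $\ell\in\mathfrak m$, $q\in\mathcal O^\times$, and $\bar q$ has finite order.

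Given a free $\mathcal O$-lattice $\mathcal A\subset V$, call $f$ *primitive* if $f(\mathcal A^{\otimes k})=\mathcal O$. Every nonzero $f$ has a primitive multiple.

## 3. Haagerup's family and the Björck–Fröberg matrix

Assume that $2\in\mathfrak m$, and put $\varpi=1+i$. Then $\bar i=1$, and $\varpi^2/6$ is a unit.

Index rows and columns by pairs $(c,s)\in\{1,2,3\}\times\{0,1\}$, and call $c$ the *colour*. Let $\mathcal A\subset V$ be the $\mathcal O$-span of the six vectors
$$p_c=e_{(c,0)}+e_{(c,1)},\qquad \epsilon_c=\varpi\, e_{(c,1)}.$$
It is a ring under pointwise multiplication, and $\mathcal A/\mathfrak m\mathcal A\cong(\mathbb F[\epsilon]/\epsilon^2)^3$.

A matrix $H$ lies in $\mathcal A\otimes\mathcal A$ exactly when each of its $2\times2$ blocks has the form
$$H_{(c,s),(d,t)}=h_0+h_1\varpi s+h_2\varpi t+h_3\varpi^2st,\qquad h_j\in\mathcal O.$$
The *reduction* of this block is
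$$\bar h_0+\bar h_1\epsilon+\bar h_2\eta+\bar h_3\epsilon\eta\in\mathbb F[\epsilon,\eta]/(\epsilon^2,\eta^2).$$

**Theorem 3.1.** Let $H\in\mathcal A\otimes\mathcal A$ be a Hadamard matrix. Suppose that each diagonal block reduces to $1+\epsilon+\eta$. Suppose also that, for $c\ne d$, the $(c,d)$ block reduces to a constant $\alpha_{cd}$, with $\alpha_{cd}\alpha_{dc}=1$. Then $G_H=S_6^+$.

### Deduction of Theorem A

A block $\begin{pmatrix}x&y\\y&x\end{pmatrix}$ has coefficients
$$h_0=x,\qquad h_1=h_2=(y-x)/\varpi,\qquad h_3=i(y-x).$$
Suppose that $\bar x=1$. Then the block reduces to $1+\epsilon+\eta$ if $y=\pm ix$, and to $1$ if $y-x\in\varpi\mathfrak m$.

For $H^q$, choose $\mathcal O$ by $(*)$ with $\ell=2$. Multiply the second row and the second column by $i$, and use the blocks $\{1,2\},\{3,4\},\{5,6\}$. The diagonal blocks have $(x,y)=(1,i)$, $(-1,-i)$ and $(i,-1)$. The off-diagonal blocks are $1$, $1-2s$, $1-2t$ and $q^{\pm1}(1-2s)(1-2t)$. Since $2/\varpi\in\mathfrak m$, they reduce to constants, with $\alpha_{23}=\bar q=\alpha_{32}^{-1}$ and all other $\alpha_{cd}=1$.

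For $BF$, take any $\mathcal O$ with $2\in\mathfrak m$, and use the blocks $\{c,c+3\}$. The diagonal blocks have $(x,y)=(1,-i)$. The off-diagonal blocks have $\{x,y\}=\{ia,-a^{-1}\}$ or $\{-a,ia^{-1}\}$.

The number $a$ is an algebraic unit, and $(a-1)^2=-(1+\sqrt3)a$ gives $\bar a=1$. Moreover
$$(a^2+i)(a^2-i)=2(1-\sqrt3)a^2\in\varpi^2\mathfrak m.$$
So one factor lies in $\varpi\mathfrak m$. The factors differ by $2i$, so both do. Hence all off-diagonal blocks reduce to $1$.

In both cases Theorem 3.1 applies. ∎

### Proof of Theorem 3.1

Fix an odd prime $k$ and a primitive $k$-th root of unity $\omega$. Put $S=\varpi^{-k}M_H$.

**Claim.** $S$ preserves $\mathcal A^{\otimes k}$. If $f\in L_k^\omega$ is primitive, then so is $f\circ S$.

The hypotheses also hold for $H^T$. Applying the Claim twice shows that $\varpi^{-2k}f\circ M_H\circ M_{H^T}$ is primitive whenever $f$ is. If $f$ satisfied (2), this functional would be a unit times $6f$, which is not primitive. So the theorem follows from the Claim and Proposition 2.1.

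**Step 1: integrality.** The reduction of $H$ is invertible, because $(1+\epsilon+\eta)^2=1$. Multiplication by $H$ on $\mathcal A\otimes\mathcal A$ therefore has unit determinant, and the entrywise inverse of $H$ lies in $\mathcal A\otimes\mathcal A$. Now
$$(Sv)(x)=\varpi^{-k}\sum_a v(a)\prod_tH_{x_ta_t}/H_{x_ta_{t-1}},$$
and the product belongs to $\mathcal A^{\otimes2k}$ as a function of $(x,a)$.

The one-variable functional $\varpi^{-1}\sum_a$ sends $\epsilon_c$ to $1$ and $p_c$ to $2/\varpi\in\mathfrak m$. Hence $S$ preserves $\mathcal A^{\otimes k}$.

This also gives a rule for the reduction of $S$. Call a tensor product of letters $p_c,\epsilon_c$ a *word*. Let $v$ be a word with colours $d_1,\dots,d_k$, and introduce commuting variables $\eta_t$ with $\eta_t^2=0$. Then
$$
\overline{Sv}=\text{the coefficient of }\prod_{t:\ v_t=p_{d_t}}\eta_t\ \text{ in }\ \xi_1\otimes\cdots\otimes\xi_k.\tag{3}
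$$
Here $\xi_t$ is the reduced block column $d_t$, in the variable $\eta_t$, divided by the reduced block column $d_{t-1}$, in the variable $\eta_{t-1}$.

To compute $\xi_t$, write $(d,\eta)=(d_{t-1},\eta_{t-1})$ and $(d',\eta')=(d_t,\eta_t)$, and put $g_c=p_c+\epsilon_c$. If $d=d'$, then
$$\xi_t=\mathbf 1+(\eta+\eta')g_d+\eta\eta'p_d.\tag{4}$$
If $d\ne d'$, let $d''$ be the third colour, and put $\lambda=\alpha_{d''d'}\alpha_{dd''}\alpha_{d'd}\in\mathbb F^\times$. Then
$$\xi_t=\alpha_{dd'}\Big[\lambda\mathbf 1+\big(g_d+(\lambda+\eta)p_d\big)+\big(g_{d'}+(\lambda+\eta')p_{d'}\big)\Big].\tag{5}$$

**Step 2: the action on runs.** Let $f\in L_k^\omega$ be primitive. By (L1), we may omit the multiples of $\mathbf 1$ in (4) and (5) when applying $\bar f$.

The tensors
$$\epsilon_c\otimes\epsilon_c,\qquad \epsilon_c\otimes p_c+p_c\otimes\epsilon_c-\varpi\, p_c\otimes p_c$$
are supported on the diagonal. By (L2), under $\bar f$ we may therefore compute with consecutive letters of one colour in the commutative ring $\mathbb F[p,\epsilon]/(\epsilon^2)$. From now on, products of letters mean concatenation. Note that $g^2=p^2$.

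Since $k$ is odd and each colour has only two indices, (L2) also shows that $f$ kills all words of a single colour.

Every other word splits cyclically into at least two maximal *runs* of constant colour, separated by *walls*. By (5), each wall contributes one letter, either to the run on its left or to the run on its right. It also contributes a nonzero scalar $\alpha_{dd'}$. These scalars depend only on the colours of the runs, and we suppress them.

Consider a run of length $j$, with variables $\eta_1,\dots,\eta_j$. Let its left and right walls have parameters $\lambda$ and $\lambda'$, and put $A=g+\lambda p$, $A'=g+\lambda'p$. Let $\sigma,\sigma'\in\{0,1\}$ record whether it receives the letters of these two walls. Its factor in (3) is
$$(A+\eta_1p)^\sigma\ \Pi\ (A'+\eta_jp)^{\sigma'},$$
where
$$
\Pi=\prod_{l=1}^{j-1}\big((\eta_l+\eta_{l+1})g+\eta_l\eta_{l+1}p\big)
=g^{j-1}\sum_{l=1}^j\prod_{m\ne l}\eta_m+(j-1)\,p\,g^{j-2}\,\eta_1\cdots\eta_j .
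$$
For the second equality, note that each monomial of degree $j-1$ arises in exactly one way. The monomial of degree $j$ arises once for each choice of a factor supplying $\eta_l\eta_{l+1}$. The last term is absent when $j=1$.

Extracting coefficients as in (3), we get
$$
\begin{aligned}
p^j&\longmapsto (j-1)\,p\,g^{j-2}A^\sigma A'^{\sigma'}+p\,g^{j-1}\big(\sigma A'^{\sigma'}+\sigma'A^\sigma\big),\\
\epsilon p^{j-1}&\longmapsto g^{j-1}A^\sigma A'^{\sigma'}.
\end{aligned}
$$
Put $j'=j-1+\sigma+\sigma'$. Using $g^2=p^2$ and characteristic two, the first expression equals $\gamma\,p^{j'}$. The second equals $\gamma\,\epsilon p^{j'-1}$ plus a multiple of $p^{j'}$. The scalar $\gamma$ is the same in both cases:

| $(\sigma,\sigma')$ | $(0,0)$ | $(1,0)$ | $(0,1)$ | $(1,1)$ |
|---|---|---|---|---|
| $j$ odd | $0$ | $1$ | $1$ | $\lambda+\lambda'$ |
| $j$ even | $1$ | $\lambda$ | $\lambda'$ | $1+\lambda\lambda'$ |

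Thus the number of letters $\epsilon$ never increases. In the terms where it does not decrease, no run disappears, and every run keeps its type (with or without $\epsilon$).

**Step 3: passage to polynomials.** Suppose, contrary to the Claim, that $\overline{f\circ S}=0$.

Among the words on which $\bar f\neq0$, choose one with the fewest letters $\epsilon$. It has $r\ge2$ runs, each of the form $p^j$ or $\epsilon p^{j-1}$ modulo the relations above. After rotating, we may assume that its first run starts at position $1$. Let $\lambda_s$ be the parameter of the wall to the left of run $s$, with $\lambda_{r+1}=\lambda_1$.

Keep the colours and types of the runs fixed, and let their lengths $j_s\ge1$ vary subject to $\sum j_s=k$. Encode the resulting word by the monomial $\prod\theta_s^{j_s-1}$. Then $\bar f$ defines a nonzero functional $\phi$ on the homogeneous polynomials of degree $k-r$ in $R=\mathbb F[\theta_1,\dots,\theta_r]$.

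Let $\sigma_s=1$ if wall $s$ gives its letter to run $s$, and $\sigma_s=0$ otherwise. Run $s$ then has $(\sigma,\sigma')=(\sigma_s,1-\sigma_{s+1})$. If $\sigma_1=0$, the first output run starts at position $2$, and rotating it back contributes the factor $z=\bar\omega^{-1}\ne1$.

Terms with fewer letters $\epsilon$ are killed by $\bar f$. Summing over all $\sigma_s$, we get $\phi\circ\mathcal T=0$, where
$$\mathcal T\Big(\prod\theta_s^{j_s-1}\Big)=\mathrm{tr}(\Omega K_1\cdots K_r),\qquad \Omega=\begin{pmatrix}z&0\\0&1\end{pmatrix}.$$
The matrix $K_s$ has rows indexed by $\sigma_s$ and columns by $\sigma_{s+1}$. By the table,
$$
K_s=\theta_s^{j_s-1}\begin{pmatrix}1&0\\(\lambda_s+\lambda_{s+1})\theta_s&1\end{pmatrix}\quad(j_s\text{ odd}),
$$
$$
K_s=\theta_s^{j_s-2}\begin{pmatrix}\lambda_{s+1}\theta_s&1\\(1+\lambda_s\lambda_{s+1})\theta_s^2&\lambda_s\theta_s\end{pmatrix}\quad(j_s\text{ even}).
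$$
These formulas define a degree-preserving map $\mathcal T:R\to R$, linear over $\mathbb F[\theta_1^2,\dots,\theta_r^2]$. To reach a contradiction, it suffices to prove that $\mathcal T$ is surjective.

**Step 4: surjectivity.** By induction on the degree, it is enough to prove surjectivity modulo $\mathfrak I=(\theta_1^2,\dots,\theta_r^2)$. So take all $j_s\in\{1,2\}$.

Since $z\ne1$, there are linear forms $\psi_1,\dots,\psi_{r+1}$ satisfying
$$\psi_{s+1}=\psi_s+(\lambda_s+\lambda_{s+1})\theta_s,\qquad\psi_1=z\psi_{r+1}.$$
Put
$$U_s=\begin{pmatrix}1&0\\\psi_s&1\end{pmatrix}=U_s^{-1},\qquad y_s=\lambda_s\theta_s+\psi_s=\lambda_{s+1}\theta_s+\psi_{s+1}.$$
Direct multiplication gives $U_{r+1}\Omega U_1=\Omega$, and
$$
U_sK_sU_{s+1}=\begin{pmatrix}1&0\\0&1\end{pmatrix}\ \text{ if } j_s=1,\qquad
U_sK_sU_{s+1}=\begin{pmatrix}y_s&1\\\theta_s^2+y_s^2&y_s\end{pmatrix}\ \text{ if } j_s=2.
$$
The square of any linear form lies in $\mathfrak I$, so these matrices are upper triangular modulo $\mathfrak I$. Hence, for every $Y\subset\{1,\dots,r\}$,
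$$\mathcal T\Big(\prod_{s\in Y}\theta_s\Big)\equiv(1+z)\prod_{s\in Y}y_s\pmod{\mathfrak I}.$$

Finally,
$$y_s+y_{s+1}=\lambda_{s+1}(\theta_s+\theta_{s+1})\quad(s<r),\qquad y_1+zy_r=\lambda_1(\theta_1+z\theta_r).$$
As $z\ne1$ and all $\lambda_s\ne0$, the $y_s$ span the linear forms. Their squarefree products therefore span $R/\mathfrak I$. So $\mathcal T$ is surjective. This proves the Claim and Theorem 3.1. ∎

## 4. Butson matrices of order six

A Hadamard matrix is *regular* if the scalar product of any two distinct rows splits into rotated sums of all $\ell$-th roots of unity, with $\ell$ prime. We call such sums $\ell$-cycles. The next fact is announced in [BBS, §11], on the basis of a computer calculation. Here is a proof.

**Lemma 4.1.** Every Hadamard matrix of order six whose entries are roots of unity is regular.

*Proof.* Recall that $w=e^{2\pi i/6}$, and let $\zeta$ be a primitive fifth root of unity. By the classification of short vanishing sums [PR, §3], a vanishing sum of six roots of unity has one of three types:

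- (a) three 2-cycles;
- (b) two 3-cycles;
- (c) a rotation of $\zeta+\zeta^2+\zeta^3+\zeta^4+w+w^{-1}$.

Suppose that type (c) occurs. We may assume that two rows are $\mathbf 1$ and $x=(\zeta,\zeta^2,\zeta^3,\zeta^4,w,w^{-1})$. Let $y$ be a third row, and put $z=y/x$. Both $y$ and $z$ have sum zero.

Write each root of unity as $v=v'v''$, where $v'$ has order prime to $5$ and $v''$ has order a power of $5$. Rescale $y$ so that $y_6'=1$ and $\prod y_l''=1$. Then $\prod z_l''=1$ as well.

Reducing $\sum y_l-\sum z_l=0$ at a prime above $5$ gives $y_5'=w$. Thus
$$y'=(y_1',\dots,y_4',w,1),\qquad z'=(y_1',\dots,y_4',1,w).$$
The vectors $y''$ and $z''$ agree exactly at positions $5$ and $6$.

The vector $y$ has type (c) if and only if some value occurs four times in $y'$. So $y$ has type (c) if and only if $z$ does. In types (a) and (b), the parts $v''$ are constant on each cycle. There are three cases.

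*Both have type (c).* Call a position special if it does not carry the fourfold value. The normalization implies that $y''_l=1$ exactly at the special positions of $y$, and likewise for $z$. Since $y_5'/y_6'=w$, exactly one of the positions $5,6$ is special for $y$. Only the other one is special for $z$. This contradicts the agreement of $y''$ and $z''$ at these positions.

*One has type (b).* By symmetry, suppose that it is $y$. Then $y'$ lists all sixth roots of unity. If $z$ has type (b), the positions carrying $w^2$ and $w^4$ share a cycle in both $y$ and $z$. This forces two of $x_1,\dots,x_4$ to coincide. If $z$ has type (a), the position $l\le4$ carrying $-1$ shares a cycle with position $5$ in both. This forces $x_l=1$. Neither is possible.

*Both have type (a).* Positions $5$ and $6$ are not paired, so each of $y,z$ has exactly one pair inside $\{1,2,3,4\}$. By the normalization, $y''$ on the first pair and $z''$ on the second both equal $(y_5''y_6'')^{-1}$. The two pairs are therefore disjoint. So the pair of $z$ consists of the $y$-partners of $5$ and $6$. There $z'$ takes the values $-w$ and $-1$, which are not opposite. This is a contradiction. ∎

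*Proof of Theorem B.* By Lemma 4.1 and [BBS, Theorem 11.3], $H$ is equivalent to a Diţă deformation, to $T$, or to $H^q$ with $q$ a root of unity.

In the first case, $G_H$ lies in a nontrivial free wreath product [BBS, Theorem 6.8], so $G_H\ne S_6^+$. For $T$, the equality $G_T=S_6^+$ is in [BN2]; it also follows from Proposition 6.1 below. For $H^q$, apply Theorem A. ∎

## 5. Petrescu's family

*Proof of Theorem C.* Choose $\mathcal O$ by $(*)$ with $\ell=3$, and use the lattice $\mathcal O^7$. Let $k>3$ be a prime not dividing the order of $\bar q$, and let $\omega$ be a primitive $k$-th root of unity. Then $\bar\omega$ is not a power of $\bar q$.

Let $H$ be obtained from $P^q$ by negating the last six rows and then the first column. It is symmetric. Since $\bar w=-1$, all entries of $\bar H$ equal $1$ outside the diagonal blocks
$$\{1\},\quad\{2,3\},\quad\{4,5\},\quad\{6\},\quad\{7\}.$$
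The singleton blocks equal $-1$. The other two equal $\kappa\begin{pmatrix}1&-1\\-1&1\end{pmatrix}$, with $\kappa=\bar q$ and $\kappa=\bar q^{-1}$ respectively. Regard the five blocks as colours.

Write column $a$ of $\bar H$ as $\mathbf 1+y_a$, and its entrywise inverse as $\mathbf 1+y_a'$. For a singleton, $y_a=y_a'=e_a$, since $-2=1$ in $\mathbb F$. For a block with basis $e_+,e_-$, put $p=e_++e_-$ and $m=e_+-e_-$. Then, for $\tau=\pm1$,
$$y_\tau=\tau\kappa m-p,\qquad y'_\tau=\tau\kappa^{-1}m-p.$$
Consequently
$$
\bar\xi_{ab}=\begin{cases}\mathbf 1+y_a'+y_b&\text{if $a,b$ have different colours,}\\ \mathbf 1+p&\text{if $a\ne b$ have the same colour.}\end{cases}
$$

As in §3, we may drop $\mathbf 1$ by (L1), and each wall gives one letter to one of its two neighbouring runs. By (L2) we have $e_ae_a=0$ for concatenation. Hence $pm=-mp$ and $m^2=-p^2$.

For a two-element colour, let $P_j$ and $D_j$ be the sum and the difference of the two alternating words of length $j$. Modulo the relations, $P_j=p^j$ and $D_j=mp^{j-1}$.

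Call a cyclic word *normal* if it has at least two runs, each of which is a singleton letter $e_a$, a $P_j$, or a $D_j$. Since $k$ is odd, the reduction of an integral element of $L_k$ is determined by its values on normal words.

With $\sigma,\sigma'$ as in §3, the alternating run of length $j$ starting with $e_\tau$ is sent by $\bar M_H$ to
$$y_\tau^{\sigma}\,p^{j-1}\,\big(y'_{(-1)^{j-1}\tau}\big)^{\sigma'}=y_\tau^\sigma\,(y'_\tau)^{\sigma'}p^{j-1}.$$
Also $y_\tau y'_\tau=\tau(\kappa^{-1}-\kappa)mp$. This gives the following table, where $P_0$ denotes the empty word.

| $(\sigma,\sigma')$ | $(0,0)$ | $(1,0)$ | $(0,1)$ | $(1,1)$ |
|---|---|---|---|---|
| $e_a$ | $P_0$ | $e_a$ | $e_a$ | $0$ |
| $P_j$ | $-P_{j-1}$ | $P_j$ | $P_j$ | $0$ |
| $D_j$ | $0$ | $-\kappa D_j$ | $-\kappa^{-1}D_j$ | $(\kappa-\kappa^{-1})D_{j+1}$ |

For normal words, write $v'\prec v$ if $v'$ has fewer runs than $v$, or if it has equally many runs and a greater total length of $D$-runs.

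Suppose that the walls do not all give their letters in the same direction. Then some run has $(\sigma,\sigma')=(1,1)$. In a nonzero term this run is a $D$-run, which grows, and no $D$-run shrinks. If another run disappears, the number of runs drops. In either case the term is, modulo the relations, a combination of words $v'\prec v$.

The two remaining choices give $\beta v$, and $\beta^{-1}$ times $v$ shifted one position to the right. Here $\beta=\beta(v)$ is a power of $-\bar q$. So for every integral $f\in L_k^\omega$,
$$
\overline{f\circ M_H}\,(v)=\big(\beta+\beta^{-1}\bar\omega^{-1}\big)\bar f(v)+\sum_{v'\prec v}c_{vv'}\,\bar f(v')\tag{6}
$$
for suitable scalars $c_{vv'}$.

Suppose that a primitive $f\in L_k^\omega$ satisfies (2). Choose $v$ minimal for $\prec$ with $\bar f(v)\ne0$. By (6), $\overline{f\circ M_H}$ also vanishes on all $v'\prec v$. Apply (6) twice, and use $H=H^T$ and $\bar7=1$. This gives
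$$\bar\omega\big(\beta+\beta^{-1}\bar\omega^{-1}\big)^2=1.$$
With $z=\bar\omega\beta^2$, this says $z^2+z+1=0$. In characteristic three it forces $z=1$. So $\bar\omega=\beta^{-2}$ is a power of $\bar q$, a contradiction. Proposition 2.1 completes the proof. ∎

## 6. Generic matrices of order six

We first put the congruence argument that [BN1, BN2] use for real, Gaussian and cube-root matrices into a form valid for any valuation ring.

**Proposition 6.1.** Let $H$ be a Hadamard matrix of order $n\ge5$. Suppose that all its entries lie in $1+I$, where $I\subset\mathfrak m$ is an ideal with $I^3\subset n\mathfrak m$. Then $G_H=S_n^+$.

*Proof.* Orthogonality gives $n\in I$. On the lattice $\Lambda=\{v\in\mathbb Z^n:\sum v_x=0\}$, define
$$\Phi(v)=\frac1n\sum_a\prod_xH_{xa}^{v_x}.$$
Its third differences lie in $n^{-1}I^3\subset\mathfrak m$. Hence
$$B(v,v')=\Phi(v+v')-\Phi(v)-\Phi(v')+1$$
is biadditive with values in $\mathbb C/\mathfrak m$.

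For the basis $r_x=e_x-e_1$ ($x\ne1$) of $\Lambda$, orthogonality gives $B(r_x,-r_y)=1+\delta_{xy}=\langle r_x,r_y\rangle$. So $B\equiv-\langle\cdot,\cdot\rangle$. It follows that $\Phi(v)-1+\frac12\langle v,v\rangle$ is additive modulo $\mathfrak m$. It vanishes on the basis, so
$$\Phi(v)\equiv1-\tfrac12\langle v,v\rangle\pmod{\mathfrak m}.$$

Let $k\ne\operatorname{char}\mathbb F$ be an odd prime, and let $\omega$ be a primitive $k$-th root of unity. Suppose that $f\in L_k^\omega$ is primitive for the lattice $\mathcal O^n$ and satisfies (1).

Choose $x$ with $\bar f(x)\ne0$, and put $v_t=e_{x_t}-e_{x_{t+1}}$. For $y$ in the support of $f$, the $t$-th factor in (1) is
$$\Phi(e_{y_t}-e_{y_{t+1}}-v_t)\equiv-1+v_t(y_t)-v_t(y_{t+1}).$$
Expand the product. By (L1), only the two terms involving every $y_t$ survive. Their sum is $(1-\omega^{-1})f(v_1\otimes\cdots\otimes v_k)$.

By (L2), $f(v_1\otimes\cdots\otimes v_k)=(1-\omega)f(x)$. So the right side of (1) is a unit, while the left side lies in $\mathfrak m$. This is a contradiction, and Proposition 2.1 applies. ∎

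For Tao's matrix, take $3\in\mathfrak m$ and $I=\sqrt{-3}\,\mathcal O$.

The next application concerns the two-entry Hadamard matrices built from Hadamard designs (see [Sz1]). They include Björck's circulants of prime order $n\equiv3\pmod4$.

**Corollary 6.2.** If there is a real Hadamard matrix of order $n+1\ge8$, then there is a complex Hadamard matrix of order $n$ with $G_H=S_n^+$. In particular, this holds for every prime $n\equiv3\pmod 4$ with $n\ge7$.

*Proof.* Write $n=4m-1$, and let $N$ be the incidence matrix of the associated symmetric $(4m-1,2m-1,m-1)$ design. Choose $a$ of modulus one with $m(a+a^{-1})+2m-1=0$. Then $H=(a^{N_{xy}})$ is Hadamard, and $(a-1)^2=-an/m$.

Take $\mathcal O$ with residue characteristic dividing $n$. Then $m$ and $a$ are units, so $I=(a-1)\mathcal O$ satisfies $I^2=n\mathcal O$. Proposition 6.1 applies. The last assertion follows from Paley's construction. ∎

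### Proof of Theorem D

We reconstruct $H$ from a corner using Haagerup's identity [Ha], as in Szöllősi's dilation method [Sz2].

By hypothesis and Chevalley's theorem, there are a valuation ring $\mathcal O_1\supset\mathbb Q$ of $\mathbb C$ and a homomorphism $\varphi:\mathcal O_1\to\mathbb C$, with kernel the maximal ideal, sending the four given entries to $(-1,1,1,i)$. We show that all entries of $H$ lie in $\mathcal O_1$ and that, after permuting the last three rows and the last three columns,
$$
\varphi(H)=H_0:=\begin{pmatrix}
1&1&1&1&1&1\\1&-1&1&-1&-i&i\\1&1&i&-1&-1&-i\\1&-1&-1&i&1&-i\\1&-i&-1&1&-1&i\\1&i&-i&-i&i&-1
\end{pmatrix}.
$$

**Two equations for a column.** Write $H=\begin{pmatrix}E&B\\C&D\end{pmatrix}$ in $3\times3$ blocks. To a column $(1,x,y)^T$ of $E$ or $B$, attach the triple $(x,y/x,1/y)$, whose product is one.

Let $r,s,s'$ be the triples of the columns of $B$, in any order. Let $m_l$ and $m_l^*$ be the sums, over the columns of $E$, of the $l$-th entries of the triples and of their inverses. Then
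$$\varphi(m)=(1,i,2-i),\qquad\varphi(m^*)=(1,-i,2+i).$$
Orthogonality gives $s_l+s_l'=-(m_l+r_l)$ and $s_l^{-1}+s_l'^{-1}=-(m_l^*+r_l^{-1})$. Since $\prod s_l=\prod s_l'=1$, expansion gives
$$\prod_l(s_l+s_l')=\prod_l(s_l^{-1}+s_l'^{-1})=\sum_l(s_l+s_l')(s_l^{-1}+s_l'^{-1})-4.$$
Put $\Sigma=\sum_l(m_l+r_l)(m_l^*+r_l^{-1})-4$. We obtain
$$F:=\prod_l(m_l+r_l)+\Sigma=0,\qquad F^*:=\prod_l(m^*_l+r_l^{-1})+\Sigma=0.$$

Using $r_1r_2r_3=1$, write $F$ and $F^*$ as $\mathcal O_1$-linear combinations of $1$ and the six monomials $r_l^{\pm1}$. After applying $\varphi$ to the coefficients, the combinations $G_1=(F-F^*)/2$ and $G_2=F/2+iG_1$ become
$$
\begin{aligned}
G_1&=2i+ir_1+r_2-r_3+ir_1^{-1}-r_2^{-1}+r_3^{-1}=(1+r_1)(i+r_2)(1+ir_3),\\
G_2&=2+i+ir_1+r_2+r_3+2r_3^{-1}.
\end{aligned}
$$

**The $r_l$ are units of $\mathcal O_1$.** Otherwise the least valuation among the $r_l^{\pm1}$ is negative. Since $r_1r_2r_3=1$, it is attained by at most one of the $r_l$ and at most one of the $r_l^{-1}$.

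Divide both equations by such a monomial and apply $\varphi$. This gives a nontrivial linear relation between one of the coefficient vectors $(i,i),(1,1),(-1,1)$ and one of the vectors $(i,0),(-1,0),(1,2)$. Every such pair is linearly independent, a contradiction.

**The blocks $B$ and $C$.** It follows that $\varphi(r)$ solves $G_1=G_2=0$. On $r_1=-1$ and on $r_2=-i$, we have $G_2=2+r_3+r_3^{-1}$. On $r_3=i$, we have $G_2=2+ir_1+(ir_1)^{-1}$. Hence every column of $B$ satisfies
$$\varphi(x,y)\in\{(-1,-1),\ (-i,-1),\ (i,-i)\}.$$
The three values of $\varphi(x)$ sum to $-1$, so each possibility occurs once. Thus $\varphi(B)$ is as in $H_0$, up to the order of its columns, and it is invertible.

Since $\varphi(E)$ is symmetric, the same argument applied to $H^T$ gives $\varphi(C)$.

**The block $D$.** We have $CE^*+DB^*=0$. The entries of $E^*$ and $B^*$ are the inverses of those of $E^T$ and $B^T$, so $\varphi(E^*)=\varphi(E)^*$ and $\varphi(B^*)=\varphi(B)^*$. Therefore $B^*$ is invertible over $\mathcal O_1$. So $D$ has entries in $\mathcal O_1$, and $\varphi(D)$ is determined by the specialized equation. The last three rows of $H_0$ are orthogonal to its first three, so $\varphi(H)=H_0$.

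**Conclusion.** Choose a valuation ring $\mathcal O_0$ of $\mathbb C$ with residue characteristic two, and put $\mathcal O=\varphi^{-1}(\mathcal O_0)$. This is again a valuation ring of $\mathbb C$ with residue characteristic two.

The entries of $H_0$ are fourth roots of unity, and $\varphi(1+i)=1\pm i$. So all entries of $H$ lie in $1+I$, where $I=(1+i)\mathcal O$. Since $I^3\subset6\mathfrak m$, Proposition 6.1 gives $G_H=S_6^+$. ∎

### Almost all matrices

Let $\mathcal H$ be the semialgebraic set of dephased Hadamard matrices of order six. It contains a four-dimensional family [BZ]. The following corollary, and nothing else in this paper, uses [CT, Theorem 1], in this form:

> After permuting rows and columns and dephasing, every $H\in\mathcal H$ has invertible blocks $B,C$, and only finitely many members of $\mathcal H$ with invertible blocks $B,C$ have the same corner $E$.

**Corollary 6.3.** The matrices $H\in\mathcal H$ with $G_H\ne S_6^+$ lie in a countable union of semialgebraic sets of dimension at most three. In particular, they form a null set for four-dimensional Hausdorff measure.

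*Proof.* Let $Y\subset\mathcal H$ consist of the matrices having the quoted property without any permutation. It is semialgebraic, and the corner map from $Y$ to the four-torus has finite fibres.

By Theorem D, the corner of an exceptional $H\in Y$ is a zero of a nonzero rational polynomial. Each of these countably many polynomials cuts out a subset of the torus of dimension at most three. Its preimage in $Y$ also has dimension at most three.

Finally, $\mathcal H$ is covered by the images of $Y$ under the finitely many operations of permuting and dephasing. These are semialgebraic and preserve the property $G_H=S_6^+$. ∎

## References

- [Ba] T. Banica, Quantum automorphism groups of homogeneous graphs, *J. Funct. Anal.* 224 (2005).
- [BB] T. Banica, J. Bichon, Random walk questions for linear quantum groups, *Int. Math. Res. Not.* (2015).
- [BBS] T. Banica, J. Bichon, J.-M. Schlenker, Representations of quantum permutation algebras, *J. Funct. Anal.* 257 (2009); arXiv:0901.2331.
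- [Bi] J. Bichon, Quotients and Hopf images of a smash coproduct, arXiv:1507.00561.
- [BN1] D. Bisch, R. Nicoara, Subfactor symmetries of real Hadamard matrices, arXiv:2611.25616.
- [BN2] D. Bisch, R. Nicoara, Invariants of subfactors associated to Petrescu's Hadamard matrices of order 7, arXiv:2611.25638.
- [BZ] A. Bondal, I. Zhdanovskiy, Orthogonal pairs and mutually unbiased bases, *J. Math. Sci.* 216 (2016).
- [Bu] R. Burstein, Group-type subfactors and Hadamard matrices, *Trans. Amer. Math. Soc.* 367 (2015).
- [CT] M. Cárdenes Wuttig, J. Tindall, A complete classification of complex Hadamard matrices of order six, arXiv:2608.18053.
- [GHJ] F. Goodman, P. de la Harpe, V. F. R. Jones, *Coxeter Graphs and Towers of Algebras*, Springer, 1989.
- [Ha] U. Haagerup, Orthogonal maximal abelian ∗-subalgebras of the $n\times n$ matrices and cyclic $n$-roots, in *Operator Algebras and Quantum Field Theory*, International Press, 1997.
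- [Jo] V. F. R. Jones, The annular structure of subfactors, *Monogr. Enseign. Math.* 38 (2001).
- [Mo] M. Montgomery, The spectrum of spin model angle operators, arXiv:2110.06720.
- [PR] B. Poonen, M. Rubinstein, The number of intersection points made by the diagonals of a regular polygon, *SIAM J. Discrete Math.* 11 (1998).
- [Sz1] F. Szöllősi, Exotic complex Hadamard matrices and their equivalence, *Cryptogr. Commun.* 2 (2010).
- [Sz2] F. Szöllősi, Complex Hadamard matrices of order 6: a four-parameter family, *J. Lond. Math. Soc.* 85 (2012).
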